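\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Fuller matchings, sky catastrophes and a converse to Savelyev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fuller index, sky catastrophe, Seifert conjecture, period doubling, plugs}

\begin{abstract}
Savelyev proved that a vector field on $S^{2k+1}$ has a periodic orbit if it is joined to the Hopf field by a non-singular homotopy without sky catastrophes. For $k\geq 2$ we determine exactly which generic vector fields can be reached in this way. They are those in the Hopf homotopy class with at least $k+1$ untwisted periodic orbits of index $+1$, or with infinitely many orbits of index $+1$. More generally, on any closed oriented manifold of dimension at least five, the Fuller index is the only obstruction to joining two homotopic generic vector fields without sky catastrophes. On $S^3$ there is a further obstruction: a field reached from the Hopf field has an unknotted periodic orbit, and generically a Hopf link of them.
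\end{abstract}
\maketitle

\section{Introduction}
Seifert \cite{Se} proved that vector fields close to the Hopf field $H$ on $S^3$ have periodic orbits, and asked whether all non-singular vector fields do. Counterexamples were found by Wilson \cite{W} in higher dimensions, and by Schweitzer \cite{Sch} ($C^1$) and K.~Kuperberg \cite{K} ($C^\infty$) on $S^3$. Fuller \cite{F} explained Seifert's theorem by an index for periodic orbits, which is conserved in a deformation as long as the periods stay bounded. Savelyev \cite{Sa} then showed that escape of the period to infinity is the only way in which a deformation of $H$ can lose all of its orbits.

We first fix the terms. Manifolds $M$ are closed, connected and oriented. Vector fields on $M$, and homotopies between them, are $C^\infty$ and non-singular. For a homotopy $\{X_t\}$ with flows $\phi_t^p$ put
\[
S=\{(x,p,t)\in M\times(0,\infty)\times[0,1] \mid \phi_t^p(x)=x\}/\sim,
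\]
where $\sim$ moves $x$ along its trajectory. For a single field, $S(X)$ is defined likewise. Elements of $S$ are called \emph{orbits}. An orbit is \emph{simple} if $p$ is its least period, and the cover $o^m$ of $o$ is obtained by multiplying $p$ by $m$. A subset of $S$ is \emph{bounded} if $p$ is bounded on it. Closed bounded subsets are compact.

\begin{definition}[\cite{Sa}]
The homotopy $\{X_t\}$ has a \textbf{sky catastrophe} if some orbit of $X_0$ lies in no compact open subset of $S$.
\end{definition}

A compact component of a locally compact Hausdorff space has a basis of compact open neighborhoods. So a sky catastrophe is the same as an unbounded component of $S$ which meets $\{t=0\}$.

Savelyev's theorem \cite[Theorem 1.5]{Sa} says that if $X_0=H$ on $S^{2k+1}$ and there is no sky catastrophe, then $X_1$ has at least one periodic orbit. We replace this conclusion by one which is both necessary and sufficient.

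Let $\gamma$ be a simple orbit with linearized return map $L$. It is \emph{non-degenerate} if no eigenvalue of $L$ is a root of unity. It then has a \emph{sign} $\ve(\gamma)=\sign\det(1-L)$, and is called positive or negative accordingly. It is \emph{twisted} if $\det(1+L)<0$. A vector field is \emph{non-degenerate} if all its simple orbits are, and \emph{generic} if they are all hyperbolic. By the Kupka--Smale theorem generic fields are residual.

\begin{theorem}\label{thm:hopf}
Let $X$ be a generic vector field on $S^{2k+1}$, $k\geq 2$, homotopic to $H$. There is a homotopy from $H$ to $X$ without sky catastrophes if and only if
\begin{itemize}
\item[$(*)$] $X$ has at least $k+1$ positive untwisted simple orbits, or infinitely many positive simple orbits.
\end{itemize}
Condition $(*)$ is necessary for all $k\geq1$ and all non-degenerate $X$.
\end{theorem}

For other initial fields, \cite[Theorems 3.1 and 3.2]{Sa} give obstructions in terms of an extended Fuller index, defined for fields of ``definite type''. Theorem \ref{thm:general} below gives a necessary and sufficient condition for every pair of generic fields in dimension at least five. One consequence is that the absence of sky catastrophes may impose no restriction at all.

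\begin{corollary}\label{cor:free}
Let $M$ be simply connected with $\dim M\geq5$. Let $X_0$ be generic, with infinitely many positive and infinitely many negative simple orbits. Then every vector field homotopic to $X_0$ is reached from $X_0$ without sky catastrophes.
\end{corollary}

The counting arguments that give necessity are of a classical kind. For integer refinements of the Fuller index and the role of period doubling see \cite{CMY,C,Fr,MY}. Recent work in this area, such as \cite{KB,Sa2}, concerns invariants and continuation theorems. The closest converse known to us is Jezierski's theorem \cite{J} on removing the periodic points of one given period of a self-map.

Our main task is to treat infinitely many orbits, possibly dense in $M$, in a single smooth homotopy. We treat them one at a time, and then compress the resulting infinite sequence of bifurcations into a smooth family of plugs. This uses Wilson's mirror symmetry \cite{W} and a method of Berger, Gourmelon and Helfter \cite{BGH}. We do not know whether sufficiency holds in dimension four, or without hyperbolicity.

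\subsection{One bounded component, and the three-sphere}
Much of the conclusion needs only one bounded component.

\begin{theorem}\label{thm:one}
Let $\{X_t\}$ be a homotopy from $H$ to $X$ on $S^{2k+1}$, $k\geq1$, such that at least one component of $S$ meeting $\{t=0\}$ is bounded.
\begin{enumerate}
\item $X$ has a periodic orbit. If $X$ is non-degenerate, it has at least $k+1$ positive simple orbits.
\item If $k=1$, then $X$ has an unknotted simple orbit. If moreover $X$ is non-degenerate, two of its simple orbits form a Hopf link.
\end{enumerate}
\end{theorem}

\begin{remark}
It follows that $(*)$ is not sufficient on $S^3$. Deform $H$ so that it has two unlinked hyperbolic attracting orbits, and destroy all other periodic orbits with the plugs of \cite{W,K,KK}. The result is generic and satisfies $(*)$, but has no Hopf link.
\end{remark}

\section{Fuller index and Fuller matchings}
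For $K\subset S$ let $K_0\subset S(X_0)$ and $K_1\subset S(X_1)$ denote its two ends. Fuller \cite{F} assigns to each compact open subset of $S(X)$ a rational index $i$. It is additive, and satisfies
\begin{equation}\label{eq:fuller}
i(K_0)=i(K_1)\quad\text{for every compact open }K\subset S.
\end{equation}
For a non-degenerate simple orbit, $i(\gamma^m)=\frac1m\sign\det(1-L^m)$. This is $-\ve(\gamma)/m$ if $\gamma$ is twisted and $m$ is even, and $\ve(\gamma)/m$ otherwise.

Put $K^{1/m}=\{o\mid o^m\in K\}$. If $K$ is compact and open then so is $K^{1/m}$, and it is empty for large $m$. As with Dold's coefficients \cite{D}, we use the M\"obius function $\mu$ to define
\[
\nu(K)=\sum_{m\geq1}\frac{\mu(m)}{m}\,i(K^{1/m})
\]
for compact open $K\subset S(X)$. For a non-degenerate simple orbit this gives
\begin{equation}\label{eq:nu}
\nu(\gamma)=\ve(\gamma),\qquad \nu(\gamma^2)=-\ve(\gamma)\ \text{ if $\gamma$ is twisted},\qquad \nu(\gamma^m)=0\ \text{ in all other cases}.
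\end{equation}

\begin{lemma}\label{lem:comp}
Let $K$ be a bounded component of $S$.
\begin{enumerate}
\item $K^{1/m}$ is a union of bounded components.
\item $K$ does not contain both $o$ and $o^m$ with $m\geq2$.
\item If the components of $S(X_0)$ and $S(X_1)$ are open, then $i(K_0^{1/m})=i(K_1^{1/m})$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $o\mapsto o^m$ is continuous, so it takes components into components. This gives (1). If (2) failed, this map would take $K$ into itself, and $K$ would be unbounded. In (3), $K$ has a compact open neighborhood $K'$ with the same ends, and we apply \eqref{eq:fuller} to $(K')^{1/m}$.
\end{proof}

\begin{definition}
A \textbf{Fuller matching} from $X_0$ to $X_1$ is a collection of disjoint non-empty finite subsets $C=C_0\sqcup C_1$ of $S(X_0)\sqcup S(X_1)$, called members and consisting of covers of non-degenerate simple orbits, such that:
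\begin{enumerate}
\item every orbit of $X_0$ belongs to a member;
\item the orbits in a member $C$ are freely homotopic, and $i(C_0)=i(C_1)$;
\item for each member $C$ and each $m$, the set $C^{1/m}$ is a union of members.
\end{enumerate}
It is \textbf{complete} if every orbit of $X_1$ also belongs to a member.
\end{definition}

By (2) and (3), every member satisfies $\nu(C_0)=\nu(C_1)$. The next lemma is a convenient source of matchings.

\begin{lemma}\label{lem:levels}
Let $M$ be simply connected and $X_0$ non-degenerate. Give a level $\ell(\gamma)\in\{0,1,\dots\}$ to all simple orbits of $X_0$ and to some non-degenerate simple orbits of $X_1$, with finitely many at each level. Count orbits of $X_0$ with weight $\ve$ and orbits of $X_1$ with weight $-\ve$. Let $e_\ell$ be the count at level $\ell$, let $e'_\ell$ be the count of twisted orbits at level $\ell$, and put $e'_{-1}=0$. If $e_\ell=e'_{\ell-1}$ for all $\ell\geq0$, then the non-empty sets
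\[
C(N)=\{\gamma^m\mid m\,2^{\ell(\gamma)}=N\}
\]
form a Fuller matching.
\end{lemma}
\begin{proof}
We have $C(N)^{1/m}=C(N/m)$. If $N=2^rq$ with $q$ odd, then
\[
N\bigl(i(C(N)_0)-i(C(N)_1)\bigr)=\sum_{\ell\leq r}2^\ell e_\ell-2\sum_{\ell<r}2^\ell e'_\ell=0.\qedhere
\]
\end{proof}

\section{The general form of Theorem \ref{thm:hopf} and its proof}

\begin{theorem}\label{thm:general}
Let $X_0$ and $X_1$ be homotopic vector fields on $M$.
\begin{enumerate}
\item If they are non-degenerate and some homotopy from $X_0$ to $X_1$ has no sky catastrophes, then there is a Fuller matching from $X_0$ to $X_1$.
\item If $\dim M\geq5$ and there is a Fuller matching from $X_0$ to $X_1$ whose orbits are all hyperbolic, then some homotopy from $X_0$ to $X_1$ has no sky catastrophes.
\end{enumerate}
Thus for generic fields in dimension at least five the two conditions are equivalent. In the same way, complete matchings correspond to homotopies with no sky catastrophes in either direction.
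\end{theorem}

In these dimensions, Wilson's plugs \cite{W} deform any vector field to one without periodic orbits. So we obtain an exact form of \cite[Theorem 3.1]{Sa}.

\begin{corollary}
A generic field $X_0$ in dimension at least five can be deformed without sky catastrophes to a field with no periodic orbits if and only if there is a Fuller matching made of orbits of $X_0$ alone.
\end{corollary}

For part (1) of the theorem, take as members the non-empty sets $K_0\sqcup K_1$, where $K$ runs over the bounded components of $S$, and use Lemma \ref{lem:comp}. The rest of this section proves part (2). We assume $n=\dim M\geq5$ and write $\pi=\pi_1(M)$. Concatenated homotopies are always made smooth by reparametrizing time.

\subsection{Words}
We shall be able to change the flow only near a fixed transversal, and only away from the orbits already treated. Here we show that this leaves enough freedom to move the other orbits anywhere in their homotopy classes.

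Fix a vector field $X$. A \emph{section} is a finite disjoint union $\Sigma$ of closed $(n-1)$-discs transverse to $X$. One of them, $D$, serves as base point. Let $O\subset\inte\Sigma$ be open. A \emph{segment} is a piece of trajectory of finite positive duration with both ends in $O$. A \emph{word} is a finite non-empty sequence of segments, each ending in the disc where the next begins. We think of jumping within that disc.

Words are considered up to two moves and their inverses: deforming a segment continuously, and cutting a segment at an intermediate point which lies in $O$. Words from $D$ to $D$ form a semigroup $W(O)$, with a natural homomorphism to $\pi$. Cyclic words are defined in the same way.

\begin{proposition}\label{prop:words}
Let $\gamma_1,\gamma_2,\dots$ be distinct hyperbolic simple orbits of $X$, and put $\Lambda_j=\gamma_1\cup\dots\cup\gamma_j$. There are a section $\Sigma$, open sets $\inte\Sigma=O_0\supset O_1\supset\cdots$, each obtained from the preceding one by removing finitely many disjoint closed balls, and subsemigroups $G_j\subset W(O_j)$, such that:
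\begin{enumerate}
\item $G_j$ maps isomorphically onto $\pi$, and $G_{j+1}$ maps into $G_j$;
\item $\overline O_j$ is disjoint from $\Lambda_j$;
\item every periodic orbit outside $\Lambda_j$, started at a suitable point, is a segment belonging to $G_j$.
\end{enumerate}
\end{proposition}

If the sequence of orbits is finite, we let $O_j$ and $G_j$ be eventually constant.

\begin{proof}
We also construct open sets $U_j$, with $\overline U_j\subset O_j\cap D$, such that:
\begin{itemize}
\item[(a)] every trajectory outside $\Lambda_j$ meets $U_j$;
\item[(b)] every segment with both ends in $\overline U_j$ belongs to $G_j$;
\item[(c)] every point of $\overline U_j$ is the initial point of a segment belonging to $G_j$, and the final point of one.
\end{itemize}
Then (3) follows from (a) and (b). The $\gamma_i$ meet any transversal in a countable set, so we may and do choose all boundaries $\partial O_j$, $\partial U_j$ to miss them.

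\emph{Step 1: generators.} Choose finitely many disjoint small transverse discs whose interiors meet every trajectory. Generic arcs are nowhere tangent to $X$, so we can join these discs by thin transverse bands into one disc $D$. For each element of a finite set generating $\pi$ as a semigroup, take a short piece of trajectory away from $D$. Extend $D$ by two thin fingers containing its ends, routed so that the piece represents that element.

Let $U_0$ be a slightly smaller open disc. By compactness every piece of trajectory of some fixed duration meets $U_0$. The segments of bounded duration with ends in $\overline U_0$ form a compact set, so they represent finitely many elements of $W(\inte D)$. Hence the segments with ends in $\overline U_0$ generate a semigroup with finitely many generators $a_1,\dots,a_N$, and it maps onto $\pi$.

The group $\pi$ is finitely presented, so it has a finite semigroup presentation on these generators. Suppose that we can add discs to the section so that the relations of this presentation hold in $W(\inte\Sigma)$. Then the $a_i$ generate a quotient $G_0$ of $\pi$ which maps back to $\pi$ by the identity. So $G_0\cong\pi$, and (a)--(c) hold for $j=0$.

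\emph{Step 2: relations.} It suffices to show the following. Given a section $\Sigma\supset D$ and two words $u,v$ in the $a_i$ with the same image in $\pi$, we can add discs to $\Sigma$ so that $u=v$.

Put $M'=M\setminus\Sigma$, so that $\pi_1(M')=\pi$. For the moment allow also \emph{free jumps}: a segment may end in $M'$, and be joined to the next one by an arbitrary path in $M'$. These paths may be deformed, and a constant free jump may be inserted or removed.

Insert constant free jumps in $u$ just after its start, just before its end, and just before and after every other place where it meets $\Sigma$. At a jump in $D$, slide the two adjacent short segments together and join them. Then slide each short segment which crosses a disc off the edge of that disc. All segments except the first and last now lie in $M'$.

Take the first of these inner segments, make it very short, and move it back along the preceding free jump until that jump is constant. Remove the jump and shorten the initial segment again. Repeating this, we reduce $u$ to two short segments, which we put in fixed positions, and one free jump. The homotopy class of this jump is determined by the image of $u$ in $\pi$. So $u$ and $v$ are related by moves if free jumps are allowed.

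Between its insertion and its removal, the two ends of each free jump trace out a loop which is contractible in $M'$. After a small perturbation of the motion of the segments, these finitely many loops are piecewise smooth and in general position. They bound $2$-discs in $M'$. Since $n\geq5$, generic such discs are embedded, pairwise disjoint and nowhere tangent to $X$. (Tangency has codimension $n-2\geq3$.) Each therefore lies in the interior of a thin transverse $(n-1)$-disc in $M'$. Add these discs to $\Sigma$. Each free jump becomes a jump within one disc, and so $u=v$.

\emph{Step 3: removing an orbit.} Let $(O,U,G)$ be the $j$-th triple and let $P=\gamma_{j+1}\cap O$. Remove from $U$ a small closed ball about each point of $P\cap U$, and call the result $U'$. By hyperbolicity, any other trajectory which meets one of the balls leaves it under forward or backward iteration of the return map of $\gamma_{j+1}$. Its first point outside the ball lies in $U'$. So $U'$ satisfies (a), and $\overline U'$ misses $\Lambda_{j+1}$.

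In a sequence of moves the ends of the segments trace out curves, which can be perturbed off $P$. So $W(O\setminus P)\to W(O)$ is an isomorphism. Let $O'$ be obtained from $O$ by removing much smaller closed balls about the points of $P$. Any given sequence of moves in $O\setminus P$ takes place in $O'$ if these balls are small enough.

Finitely many such sequences suffice to lift the generators and relations of $G$ to a copy $G'\subset W(O')$. By compactness, finitely many more give (c) for $U'$, using segments of duration at most some $T_0$. Given any $T_*$, finitely many more give (b) for all segments of duration at most $T_*$. It remains to find $T_*$, depending only on $U'$ and $T_0$, for which this implies all of (b).

\emph{Step 4: long segments.} For each orbit in $\Lambda_{j+1}$, the Hartman--Grobman theorem gives topological coordinates $(a,b)$ on a local transversal in which the return map is linear, contracting $|a|$ and expanding $|b|$. Scale them so that trajectories through $Q=\{|a|\leq1,\ |b|\leq1\}$ avoid $\overline U'$ for one return in either direction. Let
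\[
Z=\{0<|a|\leq\delta,\ 0<|b|\leq\delta\}.
\]
For $q\in Z$ let $\sigma(q)$ be the piece of trajectory running from the first to the last of the consecutive iterates of $q$ in $Q$.

The final point of $\sigma(q)$ is within $\delta$ of a fixed compact subset of $\{a=0,\ 0<|b|\leq1\}$. Backward trajectories from this subset avoid $U'$, so by (a) its forward trajectories meet $U'$. The initial point is treated symmetrically. Thus we can fix $\delta$ and $T$ so that, for all $q\in Z$, the trajectory of $q$ meets $U'$ within time $T$ before $\sigma(q)$ and within time $T$ after it. Fix $T'$ larger than $T$ plus the largest return time on $Q$.

A \emph{passage at $q$} is a segment with ends in $\overline U'$ which contains $\sigma(q)$ and extends it by time at most $T'$ at each end. Choose $T_*\geq T_0,T'$ so large that:
\begin{itemize}
\item passages at points with $|a|=|b|=\delta$ have duration at most $T_*$;
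\item every segment of duration more than $T_*$, with ends in $\overline U'$ and no intermediate point in $U'$, is a passage.
\end{itemize}
The second condition holds for large $T_*$ for the following reason. By (a), the midpoints of longer and longer such segments approach $\Lambda_{j+1}$. So these segments meet $\{|a|\leq\delta,\ |b|\leq\delta\}$ for one of the orbits. There $a\neq0$ and $b\neq0$, since both ends of the segment are in $\overline U'$.

Let $e$ be the unit of $G'$. Two passages at the same point differ by adding or removing segments of duration at most $T'$ at their ends, and these segments lie in the group $G'$. So the property $ege\in G'$ holds for all passages $g$ at $q$ or for none. It is locally constant in $q$. Indeed, a passage with ends in $U'$ and extensions at most $T$ deforms to a passage at every nearby point, because $\sigma(q)$ changes by at most one return at each end. The property holds where $|a|=|b|=\delta$, and every point of $Z$ is joined in $Z$ to such a point. So it holds on all of $Z$.

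Finally, a segment $g$ with ends in $\overline U'$ and duration more than $T_0$ begins and ends with segments belonging to $G'$, by (c). So $g=ege$. Cutting an arbitrary segment at its intermediate points in $U'$ now proves (b).
\end{proof}

\subsection{Moving and cancelling orbits}
Keep the notation of Proposition \ref{prop:words}, and let $\Sigma^+$ be a section obtained by slightly enlarging each disc of $\Sigma$. After multiplying $X$ by a constant, the flow identifies $\Sigma^+\times[0,4]$ with a subset of $M$, the \emph{box}, in which $X=\partial_z$.

Write $O=O_j$ and $G=G_j$. An \emph{$O$-field} is a field $X+v$, where $v$ is tangent to the slices $\{z=\mathrm{const}\}$ and compactly supported in $O\times(0,4)$. In families we ask that the supports be locally uniformly compact.

A periodic orbit of an $O$-field which meets $O\times(0,4)$ determines a cyclic word: each time it enters at $(x,0)$ with $x\in O$ and leaves at $(y,4)$, we record a jump from $x$ to $y$. Call the orbit \emph{standard} if this cyclic word is equivalent to an element of $G$. Conjugate elements of $G$ are equivalent as cyclic words. Hence freely homotopic standard orbits have equivalent words.

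Let $\Theta\subset M$ be a compact set which is a countable union of trajectories of $X$. A \emph{configuration} is an $O$-field equal to $X$ near $\Theta$, together with a finite list of distinct simple orbits of it which are standard, non-degenerate and disjoint from $\Theta$. The \emph{type} of a non-degenerate simple orbit consists of its free homotopy class, its sign, and whether it is twisted.

\begin{lemma}\label{lem:move}
Every finite list of types is that of a configuration. Two configurations with the same list of types are joined by a smooth path of configurations.
\end{lemma}
\begin{proof}
Consider closed curves which meet $O\times(0,4)$, are graphs over $z$ there, and follow $X$ outside a compact subset of it. Cut such a curve at each of its passages through $O\times(0,4)$. The intervening pieces of trajectory can be displaced independently in all transverse directions, within this class of curves. Since $n\geq4$, a generic path of finite collections of such curves therefore consists of simple curves, disjoint from each other and from $\Theta$. By a partition of unity, they are orbits of a path of $O$-fields equal to $X$ near $\Theta$.

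Any element of $G$ is represented by such a curve. By changing the field near one strand in $O\times(0,4)$, we can make its return map any orientation preserving germ. Diagonal matrices in $GL^+(n-1)$ realize all four combinations of sign and twist. This proves the first assertion.

For the second, corresponding orbits have equivalent words. Each disc of $\Sigma$ meets $O$ in a connected, simply connected set. So throughout a sequence of moves we can fill in the jumps by paths in $O$, which are constant when a jump is created or removed. The first paragraph now gives a path of $O$-fields $V_s$ between the given ones, along which the listed orbits continue. We must make them non-degenerate.

We claim that the set of matrices in $GL^+(n-1)$ with no root of unity as an eigenvalue, and with given sign and twist, is path connected, and that its loops generate $\pi_1(GL^+(n-1))$. Multiplication by a scalar close to $1$ makes such a matrix hyperbolic. Through hyperbolic matrices it can then be made diagonal, with entries $\pm2,\pm\frac12$ and with at most one negative entry of each modulus. A block $\diag(2,2)$ can be changed to $\diag(\frac12,\frac12)$, crossing the unit circle at an irrational rotation. So we may also assume that $2$ occurs at most once. The entries are now determined by the sign, the twist and the positivity of the determinant. Their order does not matter, since diagonal matrices commute with a reflection and $GL^+$ is connected. Finally, two entries have the same modulus. Composing with the rotations of their coordinate plane gives a generating loop of hyperbolic matrices. This proves the claim.

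Hence the path $L(s)$ of linearized return maps of a listed orbit admits a homotopy $L_\rho(s)$, $\rho\in[0,1]$, with fixed ends, to a path of non-degenerate matrices. Cover the $s$-interval by finitely many intervals, over each of which we can select a short strand of the orbit in $O\times(0,4)$. Choose these strands in disjoint ranges of $z$, and take a subordinate partition of unity $\rho_1,\rho_2,\dots$. Near the $\alpha$-th strand add a field which vanishes on the strand and changes the linearized return map from $L_{\rho_1+\dots+\rho_{\alpha-1}}(s)$ to $L_{\rho_1+\dots+\rho_\alpha}(s)$. The homotopy supplies the linear isotopy which this field must generate. After all these changes the return maps are $L_1(s)$, as required.
\end{proof}

\begin{lemma}\label{lem:bif}
A configuration can be deformed to a new one, through $O$-fields equal to $X$ near $\Theta$, so that the listed orbits continue non-degenerately except for one of the following events, chosen at will.
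\begin{itemize}
\item[(F)] Two listed orbits with the same class and twist and opposite signs merge and disappear. Alternatively such a pair, of any class and twist, is born.
\item[(P)] A listed twisted orbit of sign $\ve$ becomes untwisted and keeps its sign. An untwisted orbit of sign $-\ve$ branches off its double cover and is added to the list.
\end{itemize}
Near each cover of the bifurcating orbit, $S$ consists only of covers of the orbits taking part in the event.
\end{lemma}
\begin{proof}
As in the previous proof, create a standard orbit in the required class, away from $\Theta$ and from the listed orbits. For small $\tau$ prescribe its return map near the origin of $\R\times\R^{n-2}$ to be
\[
(x,y)\mapsto(x+x^2-\tau,\,Ly)\qquad\text{or}\qquad(x,y)\mapsto(-(1+\tau)x-x^3,\,Ly).
\]
Here $L$ is hyperbolic, with $\det L>0$ in the first case. The first model has two fixed points of opposite signs for $\tau>0$ and none for $\tau<0$, and their twist is set by $L$.

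In the second model take $L=\diag(-\frac12,2^{-\ve},\frac12,\dots,\frac12)$. The fixed point has sign $\ve$, and it is twisted for $\tau>0$ and untwisted for $\tau<0$. For $\tau<0$ there is a $2$-cycle $x^2=-\tau$, with multiplier $(1-2\tau)^2>1$ in the $x$ direction. This cycle is untwisted and has sign $-\ve$.

Neither model has other periodic points near the origin. All the orbits found are standard, since their words are equivalent to that of the central orbit or to its square. Use Lemma \ref{lem:move} to carry the relevant listed orbits to those of the model, and let $\tau$ cross $0$.
\end{proof}

\subsection{Compressing an infinite homotopy}
The \emph{transition map} of a field on $\Omega\times[a,b]$ follows its trajectories from $\Omega\times\{a\}$ to $\Omega\times\{b\}$. The next lemma is a version for flows of the main theorem of Berger, Gourmelon and Helfter \cite{BGH}. The proof follows their method.

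Let $\Omega$ be a manifold without boundary, of dimension at least two and not necessarily compact. Suppose it has a free circle action of period one, with generator $R$. Let $J$ be an open interval or a point. Let $\mathcal D$ be the group of families $g=(g_t)_{t\in J}$ of diffeomorphisms of $\Omega$ which are compactly supported in $\Omega\times J$ and isotopic to the identity through such families.

\begin{lemma}\label{lem:slow}
Let $g\in\mathcal D$, let $I$ be a compact interval, and let $r\geq 1$, $\epsilon>0$. For all sufficiently small $c,c'>0$ there is a family of fields
\[
\lambda(z)\partial_z+R+w_t
\]
on $\Omega\times I$ with transition maps $g_t$ and the following properties. The function $\lambda$ is positive, equals $c$ and $c'$ near the two ends of $I$, and satisfies $\int_Idz/\lambda\in\mathbb Z$. The field $w$ is tangent to $\Omega$ and compactly supported in $\Omega\times\inte I\times J$. Both $\lambda$ and $w$ have $C^r$ norm less than $\epsilon$, in all variables.
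\end{lemma}
\begin{proof}
Let $\mathcal P\subset\mathcal D$ be the set of $g$ for which this holds for all $I,r,\epsilon$. Splitting $I$ in two shows that $\mathcal P$ is closed under composition. Convergence will mean $C^\infty$ convergence with supports in a fixed compact set.

Fix $[z',z'']\subset\inte I$ and a small $c_0>0$. For any $c,c'\leq c_0$ there is an admissible $\lambda$ which equals $c_0$ on $[z',z'']$ and for which the travel time to $z'$ is also an integer. Indeed, the travel times on both sides of $[z',z'']$ can be increased continuously and without bound by lowering $\lambda$. Suppose that $g$ is generated by a field $\xi_z$ depending on $z$ and supported in $z'<z<z''$. Then
\[
w=c_0\bigl(e^{(z-z')R/c_0}\bigr)_*\xi_z
\]
gives the transition map $g$.

If $\xi_z$ is invariant under the action, then $w=c_0\xi_z$ is small for small $c_0$. So $\mathcal P$ contains the flows of invariant fields. On the other hand, for fixed $c_0$, the field $w$ can be taken small if $g$ is close to the identity. This proves:
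\begin{equation}\label{eq:closed}
\text{if $g=a_ku_kb_k$ with $a_k,b_k\in\mathcal P$ and $u_k\to\mathrm{id}$, then $g\in\mathcal P$.}
\end{equation}
Indeed, split $I$ in three, realize $u_k$ on the middle part for one large $k$, and then realize $b_k$ and $a_k$ on the outer parts.

In particular $\mathcal P$ is closed under limits. Let $\mathfrak p$ be the set of compactly supported families of fields whose flows lie in $\mathcal P$ for all real times. It is closed under limits, and under sums by the Trotter formula. It is invariant under the flows of its own elements, hence closed under brackets. Every element of $\mathcal D$ is a limit of products of flows, so it suffices to show that $\mathfrak p$ contains all compactly supported families of fields. By a partition of unity we may work in a trivialization $S^1\times\R^d$, with coordinates $(\theta,y)$.

There are compactly supported fields $\xi,\eta_1,\dots,\eta_d$ on $\R^d$ which equal $\sum y_i\partial_i,\partial_1,\dots,\partial_d$ on any prescribed ball and satisfy $(e^{s\xi})_*\eta_i=e^s\eta_i$. To obtain them, pull back the latter fields by a radial diffeomorphism from a larger open ball onto $\R^d$. Take it to be the identity on the prescribed ball, and to have modulus $\exp\exp(1/\rho)$ at small distance $\rho$ from the boundary. The pulled back fields are flat at the boundary and extend by zero.

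Let $f(\theta,t)$ have compact support. Let $a_s\in\mathcal P$ be the flow of $\xi$, cut off in $t$ away from the support of $f$. Then $e^{f\eta_i}=a_s\,e^{e^{-s}f\eta_i}\,a_{-s}$. Letting $s\to\infty$ in \eqref{eq:closed} gives $f\eta_i\in\mathfrak p$. For functions $u(y),v(y)$ supported in the prescribed ball we have
\begin{align*}
[f\eta_i,u\partial_j]&=f\,(\partial_iu)\,\partial_j,\\
[fu\partial_j,v\partial_j]&=f\,(u\partial_jv-v\partial_ju)\,\partial_j,\\
[fu\partial_1,v\partial_\theta]&=fu\,(\partial_1v)\,\partial_\theta-(\partial_\theta f)\,uv\,\partial_1.
\end{align*}
The first formula gives $fu\partial_j\in\mathfrak p$ whenever $\int u=0$. The second produces a coefficient of non-zero integral, and so removes this restriction. The third, with $\partial_1v=1$ on the support of $u$, gives $fu\partial_\theta\in\mathfrak p$. Sums of such fields are dense.
\end{proof}

\begin{proposition}\label{prop:plug}
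Let $V_s$, $s\in[0,\infty)$, be a smooth family which equals $X$ near $s=0$, such that $V_s$ is an $O_j$-field for $s\geq j$. There is a homotopy $Y_t$, $t\in[-1,2]$, from $X$ to $X$, supported in the box and smooth on each of $[-1,0]$, $[0,1]$, $[1,2]$, whose transition map across the box is:
\begin{enumerate}
\item the identity, for $t\leq0$ and for $t>1$;
\item that of $V_{s(t)}$, where $s(t)=t/(1-t)$, for $0\leq t<1$;
\item defined and equal to the identity near $P_j=\gamma_j\cap\Sigma^+$ for every $j$, for $t=1$.
\end{enumerate}
\end{proposition}

No convergence of $V_s$ as $s\to\infty$ is assumed. Since $P_j$ misses $\overline O_j$, the orbit $\gamma_j$ of the fields $V_s$, $s\geq j$, continues smoothly through $t=1$ up to $t=2$, with unchanged return map.

\begin{proof}
The discs are treated separately, so assume there is only one. Embed $S^3\times\R^{n-4}$ in $\inte\Sigma^+$ so that the interior of $N_0=S^3\times D^{n-4}$ contains $\Sigma$. Let $R$ generate the Hopf action on the first factor.

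We first choose compact, invariant, simply connected domains $N_j$ with $N_{j+1}\subset\inte N_j$. We also choose diffeomorphisms $A_j$, isotopic to the identity with compact support in $\inte N_j$, so that the maps $\Phi_j=A_{j-1}\cdots A_0$ satisfy
\begin{equation}\label{eq:N}
\Phi_j(\overline O_j)\subset\inte N_j,\qquad\Phi_j(P_j)\cap N_j=\emptyset.
\end{equation}
Here $\Phi_0=\mathrm{id}$ and $P_0=\emptyset$. Given $N_j$ and $\Phi_j$, draw disjoint small circles in $\inte N_j$ through the points of $\Phi_j(P_{j+1})\cap\inte N_j$, avoiding $\Phi_j(\overline O_{j+1})$. The manifold $\inte N_j$ is simply connected and has dimension at least four. So some $A_j$ takes these circles to orbits of $R$. Obtain $N_{j+1}$ from $N_j$ by removing a thin invariant collar and thin invariant tubes about these orbits. It is still simply connected, because the circles have codimension at least three.

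Let $h_t$ be the transition map of $V_{s(t)}$, and let $J_j=\{t\mid j<s(t)<j+2\}$. Take a partition of unity $\rho_j(s)$ on $[0,\infty)$, with $\rho_0$ supported in $[0,2)$ and $\rho_j$ in $(j,j+2)$ for $j\geq1$. Let $h_{j,t}$ be the transition map of $V_{s(t)}$ between the levels $4\sum_{i<j}\rho_i$ and $4\sum_{i\leq j}\rho_i$. Then
\[
h_t=\cdots h_{2,t}\,h_{1,t}\,h_{0,t},
\]
and $h_j$ is isotopic to the identity with compact support in $O_j\times J_j$.

Put $z_j=1-2^{-j-1}$ and $I_j=[z_j,z_{j+1}]$. Apply Lemma \ref{lem:slow}, with $\Omega=\inte N_j$, $r=j+1$ and $\epsilon=2^{-j}$, to both halves of $I_j$. On the first half realize $\Phi_jh_{j,t}\Phi_j^{-1}$, with $J=J_j$. On the second half realize $A_j$, with no parameter. Choose the end speeds to agree on adjacent intervals.

The fields $w$ add up to a family $w_t$ on $\Sigma^+\times[0,2]$ which is smooth for $t\in[0,1]$ and vanishes for $z\geq1$. The speeds extend to a smooth function $\lambda\geq0$ on $[0,2]$ which vanishes only at $z=1$ and equals $1$ near both ends. Choose three further smooth functions.
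\begin{itemize}
\item A function $\kappa\colon\Sigma^+\times[0,2]\to[0,1]$, equal to $1$ near $\partial\Sigma^+\times[0,2]$. Its zero set $E$ is the closure of $(N_0\times[0,z_0])\cup\bigcup_j(N_j\times I_j)$.
\item A function $\chi=\chi_1(x)\chi_2(z)$, compactly supported in $S^3\times\R^{n-4}\times(0,2)$, with $\chi_1=1$ on $N_0$ and $\chi_2=1$ on $[z_0,1]$. We adjust $\lambda$ on $(0,z_0)$ so that $\int_0^{z_0}\chi_2\,dz/\lambda$ is an integer.
\item A function $\eta(z,t)\geq0$ with $\eta(1,t)>0$ for $t<1$. It vanishes for $t=1$, near $z=2$, and on each set $[0,z_{j+1}]\times J_j$. It exists because the closure of these sets misses $\{1\}\times[0,1)$.
\end{itemize}
On $\Sigma^+\times[0,2]$ define
\[
Z_t=\bigl(\kappa+(1-\kappa)(\lambda+\eta)\bigr)\partial_z+\chi R+w_t,\qquad t\in[0,1].
\]
This equals $\partial_z$ near the boundary. Its $z$-component vanishes only for $t=1$, on $(\bigcap_jN_j)\times\{1\}$, and there $Z_1=R$. So it is non-singular.

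Let $Z'_t$ be the same field with the terms of $w_t$ from the first halves of the $I_j$ omitted. Thus $Z'_t=Z_t$ for $t=0,1$. Suppose that $t\in J_j$ or $t=1$. A trajectory of $Z'_t$ starting in $\Phi_j^{-1}(N_j)$ stays in $E$ up to level $z_j$, where it follows the models of Lemma \ref{lem:slow}. So the transition map of $Z'_t$ from level $0$ to level $z_j$ is a diffeomorphism which agrees with $\Phi_j$ on $\Phi_j^{-1}(N_j)$. Together with \eqref{eq:N} this has two consequences.

First, let $\Psi_t$ be the full transition map of $Z'_t$, for $t<1$. Inserting $\Phi_jh_{j,t}\Phi_j^{-1}$ at level $z_j$ amounts to inserting $h_{j,t}$ at level $0$. So the transition map of $Z_t$ is $\Psi_th_t$.

Second, for $t=1$, points near $P_j$ reach level $z_j$ outside $N_j$. They then stay outside $N_j$, since the field is tangent to $\partial N_j\times[z_j,2]$. There the $z$-component is bounded away from zero, so they reach level $2$.

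For $t\in[0,1]$ let $Y_t$ be $Z_t$ for $z\leq2$, and the image of $-Z'_t$ under $z\mapsto4-z$ for $z\geq2$. The second half has transition map $\Psi_t^{-1}$, which gives (2). The fields $Y_0$ and $Y_1$ are mirror symmetric, so every trajectory which reaches level $2$ leaves directly above its point of entry. This gives (3). Finally, join $Y_0$ and $Y_1$ linearly to $\partial_z$. The intermediate fields are mirror symmetric with positive $z$-component, which gives (1).
\end{proof}

\subsection{Storing orbits}
To pass from $X_0$ to $X_1$ we keep copies of orbits in a region where the field does not change.

\begin{lemma}\label{lem:store}
Let $X_0,X_1$ be homotopic. Fix countably many periodic orbits of each, and a finite or infinite sequence of types. There are homotopies from $X_i$ to fields $X'_i$, $i=0,1$, along which the chosen orbits continue with conjugate return maps, and a compact set $B$ missing the continued orbits of both $X'_i$, such that:
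\begin{enumerate}
\item $X'_0$ and $X'_1$ are joined by a homotopy which is constant on $B$;
\item $\inte B$ contains distinct hyperbolic simple orbits $\delta_1,\delta_2,\dots$ of the given types;
\item the closure of $\bigcup_j\delta_j$ is a countable union of trajectories, and each $\delta_j$ misses the closure of the union of the others.
\end{enumerate}
\end{lemma}
\begin{proof}
We first clear a region for $X_0$. Attach thin transverse bands to a small transverse disc along generators of $\pi$. The result is an orientable $(n-1)$-dimensional handlebody transverse to $X_0$. It contains a copy of $F\times S^1\times\R^{n-4}$, where $F$ is a closed surface whose fundamental group maps onto $\pi$. Use coordinates $(\theta,y)$ on the last two factors, and a flow coordinate $z\in[-1,3]$. After translating $y$, none of the chosen orbits enters this flow box at $y=0$.

For $z\leq1$ replace $\partial_z$ by
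\[
\lambda(y,z)\partial_z+\chi(y,z)\Bigl(\partial_\theta+\sum y_i\partial_{y_i}\Bigr).
\]
Here $\lambda$ is positive except at the origin, equals $|y|^2+z^2$ near it, and equals $1$ outside a small ball. The function $\chi\geq0$ is supported in that ball and equals $1$ near the origin. For $z\geq1$ use the mirror image, as above.

Along the linear homotopy from $\partial_z$ to this field, $|y|$ does not decrease on trajectories in the first half. So all trajectories entering with $y\neq0$ cross the box, with identity transition map, and the chosen orbits continue. For small $\epsilon$ the open set $\Omega_0=\{|y|<z<\epsilon\}$ is invariant under the backward flow of the final field. So the chosen orbits miss it. It is connected, and its fundamental group maps onto $\pi$. Construct $\Omega_1$ for $X_1$ in the same way.

For $u=1,2$ take an orientation preserving affine horseshoe on $D^u\times D^{n-1-u}$, expanding the first factor. Let its symbols be $0$, $1$, and the elements of a finite set generating $\pi$ as a semigroup. Let only the branch $1$ reverse the orientation of $D^u$. Its suspension is a flow on a ball with one $1$-handle for each symbol. Embed the two suspensions disjointly in $\Omega_0$, so that the handles $0$ and $1$ are null-homotopic and every other handle represents its symbol. Let $B$ be the union of the images, slightly enlarged.

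A periodic itinerary gives a hyperbolic orbit, whose class is the product of its symbols. It is twisted exactly when $1$ occurs an odd number of times. Its sign is $(-1)^u$ if it is untwisted and $(-1)^{u+1}$ if it is twisted. So every type occurs, and inserting zeros does not change the type. Give $\delta_j$ an itinerary $a_10^{m_1}\cdots a_r0^{m_r}$ with $r\geq1$ and all $a_i\neq0$, where the exponents are distinct and larger than all those used before. These orbits are simple. Their limit points as $j\to\infty$ have at most one non-zero symbol, which gives (3).

The set $B$ is a regular neighborhood of a graph, and this graph can be homotoped, hence isotoped, into $\Omega_1$. Moving the second field by an ambient isotopy, we may therefore assume $B\subset\Omega_0\cap\Omega_1$. Take a homotopy between the two modified fields. Since $S^{n-1}$ is simply connected, its restriction to $B\times[0,1]$ can be deformed to the constant family given by the horseshoes. Extend this deformation with support in $(\Omega_0\cap\Omega_1)\times[0,1]$. The result is the homotopy in (1), and its ends are $X'_0$ and $X'_1$.
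\end{proof}

\subsection{Proof of Theorem \ref{thm:general}(2)}
Keep only those members $C$ of the matching such that, for every $r$, the $2^r$-fold covers of the elements of $C$ lie in a single member. Denote that member by $2^rC$. By condition (3) in the definition of a matching, we keep every member which contains an orbit of $X_0$. If the matching is complete we keep all members. If $C$ is kept, so are $2C$ and the members contained in $C^{1/2}$.

For each $C$ there are only finitely many pairs $(C',r)$ with $2^rC'=C$, since $C^{1/m}$ is finite, and empty for large $m$. We can therefore list the kept members in a sequence in which $C$ always precedes $2C$.

Apply Lemma \ref{lem:store} to the simple orbits in the kept members, and identify them with their continuations for $X'_0$ and $X'_1$. For each such orbit $\gamma$ of $X_1$ we ask for a stored orbit $\delta_\gamma$ of the same type.

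\emph{The homotopy at $X'_0$.} Let $X=X'_0$. Let $\gamma_1,\gamma_2,\dots$ be the simple orbits coming from $X_0$, in the order of their members, and apply Proposition \ref{prop:words}. We build a family $V_s$, starting from $X$ with an empty list. At each moment $\Theta$ is the closure of the union of the stored orbits not yet used. We work with $O_j$-fields, where $j$ is the number of orbits $\gamma_i$ treated so far. Besides (F) and (P) we have two operations.
\begin{itemize}
\item \emph{Release $\delta_\gamma$:} remove it from $\Theta$ and add it to the list. It is standard by Proposition \ref{prop:words}(3), so we still have a configuration.
\item \emph{Settle on $\gamma_{j+1}$} a listed orbit of the same type. Choose a configuration in $O_{j+1}$ with the types of the other listed orbits. Its field also has the orbit $\gamma_{j+1}$, which is standard in $O_j$. Move to this enlarged configuration by Lemma \ref{lem:move}, within $O_j$. Then drop $\gamma_{j+1}$ from the list and pass to $O_{j+1}$. From then on the field does not change near $\gamma_{j+1}$.
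\end{itemize}
Each listed orbit will be labelled by a member, and will lie in the free homotopy class of that member. We treat the members $C$ in order, as follows.
\begin{enumerate}
\item For each simple $\gamma\in C_1$, release $\delta_\gamma$, with label $C$.
\item For each simple $\gamma\in C_0$, create by (F) a pair with the class and twist of $\gamma$, with label $C$. Settle on $\gamma$ the orbit of sign $\ve(\gamma)$.
\item Apply (P) to each twisted listed orbit with label $C$. The new orbit receives the label $2C$.
\item Cancel the listed orbits with label $C$ in pairs by (F).
\end{enumerate}
To see that the last step is possible, note that these orbits are all untwisted, and add up their signs. A simple $\gamma\in C_1$ contributes $\ve(\gamma)$, and a simple $\gamma\in C_0$ contributes $-\ve(\gamma)$. From step (3) for earlier members, a twisted $\gamma$ contributes $-\ve(\gamma)$ if $\gamma^2\in C_1$, and $\ve(\gamma)$ if $\gamma^2\in C_0$. By \eqref{eq:nu} the total is $\nu(C_1)-\nu(C_0)=0$.

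Parametrize the process by $s\in[0,\infty)$, so that the $j$-th settling ends at $s=j$. Keep $V_s$ constant if the process terminates. Proposition \ref{prop:plug} gives a homotopy from $X'_0$ to itself. For $0\leq t<1$ its orbits and return maps are identified with those of $V_{s(t)}$. The orbits we have followed start as the $\delta_\gamma$ at $t=-1$, undergo the listed bifurcations, and end as the $\gamma_j$ at $t=2$.

\emph{The homotopy at $X'_1$.} Do the same for $X=X'_1$ and the chosen simple orbits $\gamma$ of $X_1$. This time simply release each $\delta_\gamma$ and settle it on $\gamma$.

\emph{Conclusion.} Concatenate five homotopies: the one from $X_0$ to $X'_0$, the reverse of the loop at $X'_0$, the one in Lemma \ref{lem:store}(1), the loop at $X'_1$, and the one from $X'_1$ to $X_1$. The orbits we have followed sweep out compact arcs in $S$, which end at $t=0$, at $t=1$, or at events (F) and (P). Each arc has a label, and each label occurs finitely often. An arc which ends at a simple orbit of $X_0$ or $X_1$ is labelled by the member containing that orbit.

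For a kept member $C$ and an odd number $q$, let $K(C,q)$ be the union of the $2^rq$-fold covers of the arcs with label $C'$, over all $(C',r)$ with $2^rC'=C$. This is a finite union of compact sets. It is open in $S$ at covers of non-degenerate orbits, by the implicit function theorem. It is open at the remaining points by Lemma \ref{lem:bif}. Indeed, in (F) the two arcs have the same label. In (P) the $m$-fold cover of the new arc, with label $2C'$, is attached to the $2m$-fold covers of arcs with label $C'$.

Finally,
\begin{equation}\label{eq:ends}
\text{for simple $\gamma\in C'$, the orbit $\gamma^m$ lies in $K(C,q)$ exactly when $m=2^rq$ and $2^rC'=C$.}
\end{equation}
So every orbit of $X_0$ lies in a compact open subset of $S$. If the matching is complete, so does every orbit of $X_1$. \qed

\section{Proof of Theorem \ref{thm:hopf} and Corollary \ref{cor:free}}\label{sec:hopf}
Let $\mathcal H_m\subset S(H)$ be the component consisting of the $m$-fold Hopf orbits. Put $f=\sum_{j=0}^kj|z_j|^2$ on $S^{2k+1}\subset\mathbb C^{k+1}$. For $t>0$ the simple orbits of $H+t\nabla f$ are the $k+1$ coordinate circles. They are hyperbolic, positive and untwisted, and have the same period as the Hopf orbits. In this homotopy the orbits of a given period form a compact open set. Hence
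\[
i(\mathcal H_m)=\frac{k+1}{m},\qquad\nu(\mathcal H_1)=k+1,\qquad\nu(\mathcal H_m)=0\ \text{ for }m>1.
\]

\emph{Necessity.} Let $X$ be non-degenerate. Suppose that, for a homotopy from $H$ to $X$, the component $K$ containing $\mathcal H_{2^r}$ is bounded. By Lemma \ref{lem:comp}(3), the sum $\sum_{j\geq0}\nu(K_t^{1/2^j})$ has the same value for $t=0$ and $t=1$. By Lemma \ref{lem:comp}(2), for a given orbit $o$ at most one of the covers $o^{2^j}$ lies in $K$. So the value at $t=0$ is $k+1$. At $t=1$ we use \eqref{eq:nu}, and the contribution of each twisted orbit telescopes. We obtain
\begin{equation}\label{eq:count}
k+1=\sum_{\substack{\gamma\text{ untwisted}\\ \gamma^{2^j}\in K\text{ for some }j\geq0}}\ve(\gamma)\ +\sum_{\substack{\gamma\text{ twisted}\\ \gamma\in K}}\ve(\gamma),
\end{equation}
where $\gamma$ runs over the simple orbits of $X$.

Suppose now that there is no sky catastrophe and that $X$ has at most $k$ positive untwisted simple orbits. Then for every $r$ the component of $\mathcal H_{2^r}$ contains a positive twisted simple orbit of $X$. These components are distinct, by Lemma \ref{lem:comp}(2). So there are infinitely many such orbits.

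\emph{Sufficiency.} Let $k\geq2$ and let $X$ be generic and satisfy $(*)$. Put $X_0=H+\nabla f$ and give its $k+1$ simple orbits level $0$. If $X$ has $k+1$ positive untwisted simple orbits, give these level $0$ and stop. Otherwise give level $0$ to any $k+1$ positive simple orbits of $X$. Then, inductively, give level $\ell$ to as many new positive simple orbits as there are twisted ones at level $\ell-1$.

Lemma \ref{lem:levels} and Theorem \ref{thm:general} give a homotopy from $X_0$ to $X$. The coordinate circles all lie in one member. So by \eqref{eq:ends}, each set $K(C,q)$ contains either all or none of their $m$-fold covers, and it contains them for only finitely many $m$. Precede the homotopy by $H+t\nabla f$, and attach to $K(C,q)$ the sets of $m$-fold orbits of this initial part, for those $m$. The resulting sets are compact and open, and they cover $S(H)$. This proves Theorem \ref{thm:hopf}. \qed

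\medskip
For Corollary \ref{cor:free}, enumerate the simple orbits of $X_0$. Inductively give level $\ell$ to the first unused orbit, and to finitely many further unused orbits with signs chosen so that $e_\ell=e'_{\ell-1}$. Lemma \ref{lem:levels} gives a matching which uses no orbit of $X_1$, and Theorem \ref{thm:general}(2) applies. \qed

\section{Proof of Theorem \ref{thm:one}}
By Lemma \ref{lem:comp}(1) the component of $\mathcal H_1$ is bounded. By Lemma \ref{lem:comp}(2) it has a compact open neighborhood $K$ with $K_0=\mathcal H_1$ and $K\cap K^{1/2}=\emptyset$. Then $i(K_1)=k+1$, so $X$ has a periodic orbit. If $X$ is non-degenerate, \eqref{eq:count} with $r=0$ gives $k+1$ positive simple orbits. This proves (1).

Let $k=1$. We use linking numbers to control period doubling, in the spirit of Alexander and Yorke \cite{AY}. We also use the generic bifurcation theorem \cite{B,MY}: after an arbitrarily small perturbation of a homotopy, the orbits below a given period undergo only finitely many bifurcations, all of them non-degenerate saddle-nodes or period doublings. We may assume that these occur at distinct times in $(0,1)$.

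Replace $X_t$ by $X_t+\epsilon\nabla f$, and make such a perturbation, much smaller than $\epsilon$. For small $\epsilon$ the new orbits near $K$ form a compact open set $K'$ with $K'\cap(K')^{1/2}=\emptyset$. Its end $K'_0$ consists of two positive simple orbits $a_0,b_0$, which form a Hopf link.

The simple orbits in $K'$ form a $1$-manifold. Along it, $t$ turns back exactly at the saddle-nodes, and these are exactly the places where the sign changes. So an arc with both ends at $t=0$ has ends of opposite signs. Hence $a_0$ and $b_0$ lie on different components $\Gamma_a$ and $\Gamma_b$. Since the bifurcation times are distinct,
\[
\{(a,b)\in\Gamma_a\times\Gamma_b\mid t(a)=t(b)\}
\]
is a $1$-manifold with boundary over $t=0,1$. Its only point over $t=0$ is $(a_0,b_0)$. Along the component of this point, $a$ and $b$ are distinct simple orbits of the same field. So they move by an isotopy and remain a Hopf link.

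Suppose that this component is not compact. Then along some sequence in it one entry, say $a$, tends to the double cover $c^2$ of a period doubling orbit, while $b$ tends to some $b_\infty\in K'$. The orbit $b_\infty$ is simple. Otherwise it would equal $c^2$, because bifurcation times are distinct, and then $\Gamma_a=\Gamma_b$. Also $b_\infty\neq c$, because $K'\cap(K')^{1/2}=\emptyset$. So the linking number of $a$ and $b$ is eventually twice that of $c$ and $b_\infty$. This is impossible for a Hopf link. The component is therefore an arc ending at $t=1$, and $K'_1$ contains a Hopf link $(a,b)$.

Now let the perturbation tend to zero. Along a subsequence, $a$ and $b$ converge to covers $\alpha^p$ and $\beta^q$ of simple orbits of $X$. The unknot $a$ is eventually a closed $p$-braid in a tubular neighborhood of $\alpha$. A satellite of a non-trivial knot is non-trivial \cite{Sb}, so $\alpha$ is unknotted. If $X$ is non-degenerate, the implicit function theorem gives $p=q=1$ and $\alpha\neq\beta$. Then $\alpha$ and $\beta$ form a Hopf link. \qed

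\end{document}
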